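\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\title{Variational characterisation and $L^2$ stability of the multi-solitonic solutions of the Ito coupled KdV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the multi-solitons of the Ito coupled KdV equation are orbitally stable in $L^2\times L^2$ and in the energy space $H^1\times L^2$. The stability is uniform in the positions of the solitons, so it persists through collisions. It holds on the zero background and on every constant background with nonzero coupling field. In particular it covers the slow solitary waves, whose stability was an open question. The proof rests on a sharp inequality between the conserved $L^2$ norm and the eigenvalues of the energy dependent Lax operator, with equality exactly for multi-solitons.
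\end{abstract}

\section{Introduction}

Solitons matter in physics because they survive both collisions and perturbations. For the KdV equation the first property can be read off the Wronskian formulas. The second was proved for $N$-solitons in $H^N$ by Maddocks and Sachs \cite{MS}, in $L^2$ by Alejo, Mu\~noz and Vega \cite{AMV}, and in $H^{-1}$, uniformly in the positions, by Killip and Visan \cite{KV}. This article establishes the second property for the Ito coupled KdV equation \cite{Ito}
\begin{equation}\label{ito}
\begin{cases}
u_t=u_{xxx}+6uu_x+2vv_x,\\
v_t=2(uv)_x,
\end{cases}
\end{equation}
also called the Zakharov--Ito system.

Mahmood, Sohail and Ditta \cite{MSD} studied the multi-solitons of \eqref{ito} by Darboux transformations of the zero seed. That construction stays inside the KdV sector. Their functions $\cosh(k_jx+4k_j\lambda_jt)$ solve the linear system only if $\lambda_j=k_j^2$. Each iterate $u[i]$ then solves KdV, and the increments of $v^2$, which are proportional to $u_t-u_{xxx}-6uu_x$, vanish. One obtains the KdV $N$-solitons with $v\equiv0$. The coupled solitons live on a background with $v\neq0$.

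The known stability results are as follows. Wu and Shao \cite{WS} proved orbital stability in $H^1\times L^2$ of the single soliton with $v\equiv0$. Luo and Yang \cite{LY}, whose work we cite from the account in \cite{HSS}, treated the background $u=0$, $v\ne0$. In their normalisation there is a unique solitary wave for each speed in $(1,\infty)$ and in $(-1,0)$. They proved stability in $H^1\times L^2$ of the fast waves, and stability of well separated trains. For the slow waves, with speed in $(-1,0)$, the linearised operator has a negative band of essential spectrum, and they left the question open. Hakkaev, Stanislavova and Stefanov \cite{HSS} proved spectral stability of fast waves on general backgrounds and noted that their method does not produce the slow ones.

Here we prove orbital stability for any number of solitons, fast or slow, in any position, and in the weaker norm of $L^2\times L^2$ as well as in $H^1\times L^2$ (Theorem~\ref{main}). The main tool is the sharp inequality
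\[
\int_\R\big((u-u_\infty)^2+(v-v_\infty)^2\big)\,dx\ \ge\ \sum_j G(\lambda_j)
\]
for the eigenvalues $\lambda_j$ of the Lax operator, where $G$ is an explicit elliptic integral. Both sides are conserved, and equality holds only for multi-solitons (Theorem~\ref{LT}).

For $v\equiv0$ this is the Lieb--Thirring inequality \cite{LT} that follows from the Zakharov--Faddeev trace formula \cite{ZF}. Conservation laws of \eqref{ito} have also been expressed through scattering data before; see the references in \cite{HSS}. The plan of combining a variational characterisation with concentration compactness and a decomposition into separated clusters is that of Killip and Visan \cite{KV}; see also \cite{La}. We describe solitons by squared eigenfunctions. This goes back to \cite{GGKM}, and finite dimensional reductions of coupled KdV systems appear in \cite{AR,BKM}. The new difficulties are a second spectral gap, a pole of the potential at $\lambda=0$, and the possible concentration of $v^2$ into a measure.

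Section 2 treats the linear representation. Section 3 derives the properties of the multi-solitons that we need. Section 4 proves the inequality and finds its extremals, and Section 5 proves stability.

\section{Linear representation and its eigenvalues}

This section fixes the notation and shows that the eigenvalues are conserved and depend continuously on rough potentials.

\subsection{Lax pair}

Put $v=2w$ and let $(u,w)\to(b,\omega)$ as $|x|\to\infty$. Throughout we assume
\[
\omega>0,\ b\in\R,\qquad\text{or}\qquad \omega=b=0 .
\]
The case $\omega<0$ follows from the symmetry $v\to-v$. We write $p=u-b$ and $U=(u-b,\,v-2\omega)$, and $\|U\|$ is the norm of $L^2\times L^2$. Primes on functions of $x$ are $x$-derivatives. The linear system of \eqref{ito} is
\begin{equation}\label{lax}
\psi''=Q\psi,\qquad \psi_t=(4\lambda+2u)\psi'-u'\psi,\qquad Q=\lambda-u-\frac{w^2}{\lambda}.
\end{equation}
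The operator $\cL_\lambda g=-\frac12g'''+2Qg'+Q'g$ is formally skew-adjoint and annihilates squares of solutions of $\psi''=Q\psi$. Moreover
\begin{equation}\label{Lid}
\cL_\lambda(4\lambda+2u)=-(u'''+6uu'+8ww')-\frac4\lambda\,w(uw)',
\end{equation}
so \eqref{ito} gives $Q_t=\cL_\lambda(4\lambda+2u)$. We split $Q=Q_0(\lambda)-V$, with
\[
Q_0(\lambda)=\lambda-b-\frac{\omega^2}{\lambda},\qquad V=p+\frac{w^2-\omega^2}{\lambda},\qquad \kappa(\lambda)=\sqrt{Q_0(\lambda)}
\]
(principal branch). The real $\lambda\neq0$ with $Q_0(\lambda)>0$ form the gaps
\[
\Gamma=(e_-,0)\cup(e_+,\infty),\qquad e_\pm=\tfrac12\big(b\pm\sqrt{b^2+4\omega^2}\big).
\]
The first gap is empty if $\omega=0$. For $\lambda\in\Gamma$ let $e(\lambda)$ be the left end of its gap, and set
\begin{equation}\label{G}
G(\lambda)=8\int_{e(\lambda)}^{\lambda}\kappa(s)\,ds .
\end{equation}

If $V\in L^1$, and $\lambda\in\Gamma$ or $\im\lambda>0$, the Jost solution $f=e^{\kappa x}m$ is defined by
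\begin{equation}\label{volt}
m(x)=1-\int_{-\infty}^x\frac{1-e^{-2\kappa(x-y)}}{2\kappa}\,V(y)m(y)\,dy .
\end{equation}
We use the standard facts that $|m|\le e^{\|V\|_1/|\kappa|}$, that
\[
a(\lambda)=m(+\infty)=1-\frac1{2\kappa}\int Vm\,dx
\]
is analytic, and that its zeros in $\Gamma$ are exactly the eigenvalues.

\subsection{Eigenvalues of rough potentials}

A \emph{generalised potential} is a triple $X=(p,w,\sigma)$, where $p$ and $w-\omega$ are real $L^2$ functions and $\sigma$ is a finite nonnegative measure. We put
\[
\rho=w^2dx+\sigma,\qquad P(X)=\|p\|_2^2+4\|w-\omega\|_2^2+4\sigma(\R).
\]
Ordinary potentials have $\sigma=0$ and $P=\|U\|^2$. On $H^1$ consider the form
\[
T_\lambda[\psi]=\int\big(\psi'^2+(\lambda-b-p)\psi^2\big)dx-\frac1\lambda\int\psi^2d\rho .
\]
We call $\lambda\in\Gamma$ an \emph{eigenvalue} if the associated operator $T_\lambda:H^1\to H^{-1}$ has a kernel. An eigenfunction $\phi$ is \emph{normalised} if
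\begin{equation}\label{norm}
\partial_\lambda T_\lambda[\phi]=\int\phi^2\,(dx+\lambda^{-2}d\rho)=2\kappa(\lambda).
\end{equation}

\begin{proposition}\label{pert}
(a) Every eigenvalue is simple. It persists under perturbations of $T_\lambda$ that are small, together with their $\lambda$-derivative, as forms on $H^1$. Along a $C^1$ perturbation it is $C^1$, and for normalised $\phi$
\begin{equation}\label{HF}
2\kappa\dot\lambda=-\dot T_\lambda[\phi],
\end{equation}
where $\dot T_\lambda$ is the derivative at fixed $\lambda$.

(b) Given $\lambda\in\Gamma$ and $R>0$, there are $C,\delta_0>0$ with the following property. If $\lambda$ is an eigenvalue of $U$, $\|U\|\le R$ and $\|\tilde U-U\|\le\delta_0$, then $\tilde U$ has an eigenvalue within $C\|\tilde U-U\|$ of $\lambda$.
\end{proposition}

\begin{proof}
(a) Both $p$ and $\rho-\omega^2dx$ lie in $H^{-1}$. Since $H^1$ is an algebra, multiplication by an element of $H^{-1}$ is a norm limit of multiplications by test functions, hence compact from $H^1$ to $H^{-1}$. So $T_\lambda$ is Fredholm of index zero. The Wronskian of two eigenfunctions is constant and integrable, hence zero, and the kernel is one dimensional. By \eqref{norm}, the map $(\psi,\lambda)\mapsto(T_\lambda\psi,\int\psi\phi)$ has an invertible differential at the eigenpair. The implicit function theorem gives the assertion.

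(b) Let $\tau_k(\lambda,U)$ be the min-max values of $T_\lambda[\psi]/\|\psi\|_2^2$. The essential spectrum starts at $\kappa^2>0$, so $\lambda$ is an eigenvalue exactly when some $\tau_k$ vanishes. On bounded sets of potentials,
\[
T_\lambda[\psi]\ge\tfrac12\|\psi\|_{H^1}^2-C\|\psi\|_2^2,\qquad
|T^{\tilde U}_\lambda[\psi]-T^U_\lambda[\psi]|\le C\|\tilde U-U\|\,\|\psi\|^2_{H^1}.
\]
Hence $\tau_k(\lambda,U)=0$ implies $|\tau_k(\lambda,\tilde U)|\le C\|\tilde U-U\|$. On each gap $\tau_k-\lambda$ is continuous and nondecreasing in $\lambda$, by the formula for $\partial_\lambda T_\lambda$. The intermediate value theorem completes the proof.
\end{proof}

By a \emph{solution} we mean a solution of \eqref{ito} with $U\in C(I;H^2\times H^1)$ on an interval $I\ni0$.

\begin{proposition}\label{cons}
A solution conserves $\|U\|$, all its eigenvalues, and
\[
E(U)=\int\Big(\tfrac12p'^2-p^3-2bp^2-4p(w^2-\omega^2)\Big)dx .
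\]
\end{proposition}

\begin{proof}
For $\|U\|$ and $E$ one integrates by parts, after mollifying in $x$ to handle the term $u_{xxx}$. The forms $T_\lambda$ are $C^1$ in $t$, and an eigenfunction $\phi$ lies in $H^3$. Therefore
\[
\dot T_\lambda[\phi]=\langle\cL_\lambda(4\lambda+2u),\phi^2\rangle=-\int(4\lambda+2u)\,\cL_\lambda\phi^2\,dx=0 .
\]
By \eqref{HF}, the set of times at which a given $\lambda$ is an eigenvalue is open. It is also closed, because invertibility of $T_\lambda$ is an open condition.
\end{proof}

\section{Exact solitonic solutions}

In this section the multi-solitons are described by a system of ordinary differential equations, which will reappear in Section 4 as an Euler--Lagrange system.

\subsection{$N$-soliton solutions}

Fix distinct $\lambda_1,\dots,\lambda_N\in\Gamma$. Put $\kappa_j=\kappa(\lambda_j)$, $e_j=e(\lambda_j)$, $\nu_j=4\lambda_j+2b$, $\Lambda=\operatorname{diag}(\lambda_j)$ and $K=\operatorname{diag}(\kappa_j)$. For $\phi:\R\to\R^N$ consider
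\begin{equation}\label{ode}
\phi''=(\Lambda-u-w^2\Lambda^{-1})\phi,\qquad u=b+2|\phi|^2,\qquad w=\frac{\omega}{1-h},
\end{equation}
where $h=\phi\cdot\Lambda^{-1}\phi$. If $\omega=0$, we set $w=0$ and omit every term that carries a factor $\omega$ or $w$.

\begin{proposition}\label{sol}
For each $c\in(0,\infty)^N$, system \eqref{ode} has exactly one solution with $e^{-\kappa_jx}\phi_j\to c_j$ as $x\to-\infty$. It exists on all of $\R$, and $S(c)=(u-b,\,2w-2\omega)$ has the following properties.
\begin{enumerate}
\item[(i)] Each derivative of $\phi$ is bounded in $L^2$, uniformly in $c$. If $\omega>0$, then $1-h$ lies between two positive constants independent of $c$.
\item[(ii)] $\phi_j$ is a normalised eigenfunction of $S(c)$ with eigenvalue $\lambda_j$.
\item[(iii)] $\|S(c)\|^2=\sum_jG(\lambda_j)$.
\item[(iv)] The function $a$ does not depend on $c$. For $\im\lambda>0$,
\[
a(\lambda)=\prod_j\exp\Big(\kappa(\lambda)\int_{e_j}^{\lambda_j}\frac{ds}{\kappa(s)(s-\lambda)}\Big).
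\]
\item[(v)] With $c_j(t)=c_je^{\kappa_j\nu_jt}$, the function $S(c(t))$ is a solution of \eqref{ito}.
\end{enumerate}
\end{proposition}

We call $\cM=\{S(c):c\in(0,\infty)^N\}$ the set of \emph{$N$-solitons} with eigenvalues $\lambda_1,\dots,\lambda_N$.

\begin{proof}
\emph{Step 1: the solution near $-\infty$.} Write $\phi_j=c_je^{\kappa_jx}m_j$. The problem is equivalent to \eqref{volt} for each $m_j$, with $\lambda=\lambda_j$ and with $V$ a smooth function of $\phi$ that vanishes to second order at $0$. For $x_0$ very negative this is a contraction on the set $\sup_{x\le x_0}|m_j-1|\le1$. We get existence, uniqueness and smooth dependence on $c$. The same contraction shows that a solution $\zeta$ of the linearised system is determined by the limits of $e^{-\kappa_jx}\zeta_j$ at $-\infty$.

\emph{Step 2: two commuting matrices.} Let $\Pi=\phi\phi^T$ and $M=\Lambda-\Pi$. Then $\det M=(1-h)\det\Lambda$ and $\omega M^{-1}\phi=w\Lambda^{-1}\phi$. Define a symmetric matrix $B$ by
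\begin{equation}\label{B}
B'=-\Pi-\omega^2M^{-1}\Pi M^{-1},\qquad B(-\infty)=K .
\end{equation}
Its entries satisfy $B_{jk}'=-(1+w^2/\lambda_j\lambda_k)\phi_j\phi_k$. We claim that
\begin{equation}\label{alg}
\phi'=B\phi,\qquad [M,B]=0,\qquad B^2=Q_0(M).
\end{equation}
Put $d=\phi'-B\phi$ and $Z=B^2-Q_0(M)$. By \eqref{ode},
\[
(\phi_j'\phi_k-\phi_j\phi_k')'=-(\lambda_j-\lambda_k)B_{jk}'.
\]
So $[\Lambda,B]=\phi\phi'^T-\phi'\phi^T$, and hence $[M,B]=\phi d^T-d\phi^T$. Next, \eqref{ode} and \eqref{B} give $\phi''-B'\phi=Q_0(M)\phi$. With $D=d\phi^T+\phi d^T$ we have $M'=-B\Pi-\Pi B-D$. It follows that
\begin{align*}
d'&=-Bd-Z\phi,\\
Z'&=D+\omega^2\big(M^{-1}DM^{-1}+[M^{-1},B]\Pi M^{-1}+M^{-1}\Pi[B,M^{-1}]\big).
\end{align*}
Since $[M^{-1},B]=-M^{-1}[M,B]M^{-1}$, this is a linear homogeneous system for $(d,Z)$. Near $-\infty$ the vector $d$ is bounded, $B\ge\frac12\min\kappa_j$, $|Z'|\le C|\phi||d|$ and $Z\to0$. Taking suprema over $x\le x_0$ we find
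\[
\sup|d|\le C\sup|Z||\phi|\le C\,\sup|\phi|\int_{-\infty}^{x_0}|\phi|\,dx\ \sup|d| .
\]
So $d$ and $Z$ vanish near $-\infty$, and then wherever $\phi$ exists. This proves \eqref{alg}.

\emph{Step 3: proof of (i) and (ii).} We have $Q_0(M)\ge0$ and $M\le\Lambda$. If $\omega>0$, then $M$ is invertible as long as the solution exists, so it has as many negative eigenvalues as $\Lambda$. The $k$-th eigenvalue of $M$ is at most the $k$-th eigenvalue of $\Lambda$. In both cases the spectrum of $M$ therefore stays in the compact set $\Sigma=\bigcup_j[e_j,\lambda_j]$.

This bounds $\phi$, $B$ and $\phi'$. For $\omega>0$ it also bounds $1-h=\det M/\det\Lambda$ from above and away from zero. The solution is thus global. The trace of \eqref{B} bounds $\int|\phi|^2$, and differentiating $\phi'=B\phi$ gives $|\phi^{(k)}|\le C_k|\phi|$. This is (i).

As $x\to+\infty$ we have $M\to\Lambda$, while $B$ decreases to a limit that commutes with $\Lambda$ and has square $K^2$. This limit is diagonal, with entries smaller than $\kappa_j$, so it equals $-K$. Integrating $B_{jj}'$ gives \eqref{norm}, which is (ii).

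\emph{Step 4: a trace formula.} For continuous $\theta$ on $\Sigma$,
\begin{equation}\label{trace}
\int_\R\phi\cdot\theta(M)\phi\,dx=\sum_j\int_{e_j}^{\lambda_j}\frac{\theta(s)}{\kappa(s)}\,ds .
\end{equation}
Indeed, for a polynomial $\Phi(\mu,\beta)$, \eqref{B} and \eqref{alg} give
\[
\frac{d}{dx}\tr\Phi(M,B)=-\phi\cdot\big(2B\,\Phi_\mu(M,B)+Q_0'(M)\,\Phi_\beta(M,B)\big)\phi .
\]
By approximation this holds for $\Phi\in C^1$. The joint spectrum of $(M,B)$ lies on the curve $\beta^2=Q_0(\mu)$. Its branches are disjoint graphs $\mu=\mu_\pm(\beta)$ with $\mu_\pm(0)=e_\pm$, and only $\mu_+$ occurs if $\omega=0$. Near each branch take $\Phi=\int_0^\beta(\theta/Q_0')(\mu_\pm(s))\,ds$. The right side is then $-\phi\cdot\theta(M)\phi$. Integrating from $(\Lambda,K)$ to $(\Lambda,-K)$ and using $2\beta\,d\beta=Q_0'\,d\mu$, we obtain \eqref{trace}.

Since $wh=w-\omega$,
\[
\tfrac14p^2+(w-\omega)^2=-\phi\cdot B'\phi=|\phi'|^2-\phi\cdot\phi''.
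\]
Hence $\|S(c)\|^2=8\int|\phi'|^2=8\int\phi\cdot Q_0(M)\phi$, and \eqref{trace} gives (iii).

\emph{Step 5: proof of (iv).} Let $\im\lambda>0$ and $g=1+\sum_j\phi_j^2/(\lambda-\lambda_j)$. Using $\cL_{\lambda_j}\phi_j^2=0$ we compute
\[
\cL_\lambda g=-u'+2(|\phi|^2)'+\frac1\lambda\big(2w^2h'-(1-h)(w^2)'\big)=0 .
\]
So $g'^2-2gg''+4Qg^2$ is constant, and it equals $4\kappa^2$. At each point either $g=1$ or $\im g<0$. Thus $g$ neither vanishes nor winds around $0$. The function $r=(g'+2\kappa)/2g$ solves $r'+r^2=Q$ and tends to $\kappa$, so it equals $f'/f$. Consequently $a=\exp\big(\kappa\int(1/g-1)dx\big)$. Since $1/g-1=\phi\cdot(M-\lambda)^{-1}\phi$, (iv) follows from \eqref{trace}.

\emph{Step 6: proof of (v).} Put $\zeta_j=(4\lambda_j+2u)\phi_j'-u'\phi_j$. Differentiation gives
\begin{equation}\label{zeta}
\zeta_j''-Q(x,\lambda_j)\zeta_j=\phi_j\,\cL_{\lambda_j}(4\lambda_j+2u).
\end{equation}
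The identity $\sum_j\cL_{\lambda_j}\phi_j^2=0$ reads
\[
8\sum_j\lambda_j(\phi_j^2)'=u'''+4uu'+2pu'+8ww'.
\]
Hence the first variations of $u$, $h$ and $w$ in the direction $\zeta$ are
\[
\dot u=4\phi\cdot\zeta=u'''+6uu'+8ww',\quad \dot h=2u'(1-h)+2uh',\quad \dot w=2(uw)'.
\]
By \eqref{Lid}, equation \eqref{zeta} now says that $\zeta$ solves the linearisation of \eqref{ode}. So does $\partial_t\phi$. For both of them, $e^{-\kappa_jx}$ times the $j$-th component tends to $\kappa_j\nu_jc_j(t)$ at $-\infty$. Step 1 gives $\partial_t\phi=\zeta$. Thus $u_t=\dot u$ and $w_t=\dot w$, which is \eqref{ito}.
\end{proof}

\subsection{One-soliton solutions}

For $N=1$, \eqref{alg} reduces to $\phi'^2=\phi^2Q_0(\lambda_1-\phi^2)$. The solution is a travelling wave in $x+\nu_1t$. On a background with $\omega>0$ it is
\[
u=b+2\phi^2,\qquad v=\frac{2\omega\lambda_1}{\lambda_1-\phi^2}.
\]
The field $v$ has a hump if $\lambda_1>0$ and a dip if $\lambda_1<0$. The normalisation of \cite{LY} corresponds to $b=0$, $\omega=1/4$ and reversed time. The speed is then $4\lambda_1$, so the gap $(e_-,0)$ gives exactly the slow waves.

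\section{The conserved norm and a sharp inequality}

This section characterises the multi-solitons as the minimisers of the conserved $L^2$ norm with prescribed eigenvalues.

\begin{theorem}\label{LT}
Let $\lambda_1,\dots,\lambda_N\in\Gamma$ be distinct eigenvalues of a generalised potential $X=(p,w,\sigma)$. Then
\begin{equation}\label{ineq}
P(X)\ge\sum_{j=1}^NG(\lambda_j).
\end{equation}
Equality holds if and only if $\sigma=0$ and $(p,2w-2\omega)\in\cM$.
\end{theorem}

\subsection{Proof of the inequality}

Assume first that $\omega>0$, $\sigma=0$, $w>0$, and that $p$ and $w-\omega$ are smooth and supported in $[x_0,x_1]$. Put $r=f'/f$. Then $2\kappa a=e^{-\kappa x_1}(f'+\kappa f)(x_1)$. This function continues analytically from the upper half plane across $\R\setminus\{0,e_\pm\}$, and it is analytic in $\kappa$ near $e_\pm$. For $\im\lambda>0$,
\[
\im(\bar ff')=\int_{-\infty}^x\im Q\,|f|^2dy>0 .
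\]
So $f\ne0$, and both $r$ and $\kappa$ have positive imaginary part. Hence
\[
\log a=\int_{x_0}^{x_1}(r-\kappa)\,dx+\operatorname{Log}\frac{r(x_1)+\kappa}{2\kappa}
\]
is an analytic branch of the logarithm there.

We have $\kappa\to\infty$ both as $\lambda\to\infty$ and as $\lambda\to0$. Uniformly for $\im\lambda\ge0$ and $x\in[x_0,x_1]$,
\begin{equation}\label{wkb}
\begin{aligned}
r&=\kappa-\frac V{2\kappa}+\frac{V'}{4\kappa^2}-\frac{V''+V^2}{8\kappa^3}+O(\kappa^{-4}),&&\lambda\to\infty,\\
r&=\frac{\kappa w}{\omega}-\frac{w'}{2w}+O(\kappa^{-1}),&&\lambda\to0 .
\end{aligned}
\end{equation}
These are the Liouville--Green expansions, the second for $Q=\kappa^2w^2/\omega^2+O(1)$. To justify them, truncate the formal solution of $r'+r^2=Q$ at high order and call it $r_*$. Then $r_*(x_0)=\kappa$, and $\re r_*\ge-C$ because $\re\kappa\ge0$. The difference $s=r-r_*$ vanishes at $x_0$ and solves $s'+2r_*s+s^2=O(\kappa^{-n})$, with $n$ as large as we please. Gronwall's inequality gives $s=O(\kappa^{-n})$.

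Now define
\[
F(\lambda)=2\kappa\log a+\int p\,dx+\frac{2\omega}{\lambda}\int(w-\omega)\,dx .
\]
By \eqref{wkb}, $\lambda F\to-P/4$ as $\lambda\to\infty$, and $\lambda F\to0$ as $\lambda\to0$. The other singularities of $F$ on the real axis are isolated and at worst logarithmic. Cauchy's theorem on upper half annuli gives
\begin{equation}\label{sum}
\frac{\pi P}4=\lim_{\epsilon\to0,\ R\to\infty}\int_{\epsilon<|s|<R}\im F(s+i0)\,ds .
\end{equation}

Outside $\overline\Gamma$ we have $\kappa=i|\kappa|$. The Wronskian of $f$ and $\bar f$ is constant, which gives $|a|\ge1$. So $\im F=2|\kappa|\log|a|\ge0$ on both bands.

On $\Gamma$ the function $a$ is real and $\im F=2\kappa\im\log a$. By \eqref{wkb}, $\im\log a=0$ near the right end of each gap. It increases by at least $\pi$ whenever we pass above a zero of $a$ from right to left. Each $\lambda_j$ therefore contributes at least $2\pi\kappa(s)$ to $\im F(s+i0)$ for $e_j<s<\lambda_j$. Inserting this in \eqref{sum} proves \eqref{ineq}.

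Next let $X$ be arbitrary and $\omega>0$. Choose test functions $p_n\to p$ in $L^2$. Choose $\tilde w_n>0$ with $\tilde w_n-\omega\in C_c^\infty$ and $\|\tilde w_n-|w|\|_2\to0$. Choose test functions $\sigma_n\ge0$ with $\sigma_n\to\sigma$ in $H^{-1}$ and $\int\sigma_n\le\sigma(\R)$. Put $w_n=(\tilde w_n^2+\sigma_n)^{1/2}$. Then $w_n^2dx-\rho\to0$ in $H^{-1}$ and
\[
(w_n-\omega)^2\le(\tilde w_n-\omega)^2+\sigma_n .
\]
So $\limsup P(p_n,w_n,0)\le P(X)$, and \eqref{ineq} passes to the limit by Proposition~\ref{pert}(a).

Finally, if $\omega=b=0$, apply \eqref{ineq} to $(p,w+\epsilon,\sigma)$ on the background $(0,\epsilon)$ and let $\epsilon\downarrow0$. The value of $P$ is unchanged, while the forms and the function $G$ converge. \qed

\subsection{The case of equality}

Multi-solitons give equality by Proposition~\ref{sol}. Conversely, suppose that equality holds. Let $\phi_j$ be normalised eigenfunctions and $h=\phi\cdot\Lambda^{-1}\phi$. When $X$ varies and the $\lambda_j$ move with it, $P-\sum G(\lambda_j)$ has a minimum at $X$. By \eqref{G} and \eqref{HF},
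\begin{equation}\label{EL}
\dot P+4\sum_j\dot T_{\lambda_j}[\phi_j]=0
\end{equation}
for every two-sided variation, and the left side is nonnegative for one-sided variations. Varying $p$, varying $w$, and multiplying $\sigma$ by $1+\epsilon$ give
\begin{equation}\label{EL2}
p=2|\phi|^2,\qquad (1-h)w=\omega\ \text{ a.e.},\qquad \int(1-h)\,d\sigma=0 .
\end{equation}

\emph{The case $\omega>0$.} The function $h\in H^1$ is H\"older continuous with exponent $1/2$. If $h(y)=1$, then $w^2\ge C^{-1}|x-y|^{-1}$ near $y$, which contradicts $w\in L^2_{\rm loc}$. So $h<1$ everywhere, and $\sigma=0$.

Thus $\phi$ solves \eqref{ode}, and $V=O(|\phi|^2)$ is integrable. Each $\phi_j$ is then a nonzero multiple of the Jost solution. After changing signs, $\phi$ is one of the solutions of Proposition~\ref{sol}.

\emph{The case $\omega=0$.} It suffices to prove $\rho=0$, since the previous paragraph then applies. Adding a small point mass to $\sigma$ shows that $h\le1$. By \eqref{EL2}, $\rho$ is supported in the compact set $\{h=1\}$.

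We need one more variation. Let $\Psi=x+\epsilon\zeta(x)$ with $\zeta\in C_c^\infty$, and replace $X$ by $(p\circ\Psi^{-1},0,\Psi_*\rho)$. After the change of variable the form becomes
\[
\int\Big(\frac{\psi'^2}{\Psi'}+(\lambda-p)\psi^2\Psi'\Big)dx-\frac1\lambda\int\psi^2d\rho,
\]
and $\dot P=\int\zeta'p^2$. So \eqref{EL} says that $|\phi'|^2-\phi\cdot\Lambda\phi+|\phi|^4$ is constant. In particular $|\phi'|$ has no jumps.

Suppose $\rho\ne0$, and let $y$ be the leftmost point of its support. Put $\chi=\Lambda^{-1}\phi$. On $(-\infty,y]$, $\phi$ agrees up to signs with a solution from Proposition~\ref{sol}. For that solution $B^2=M$, so $1-h=(\det B)^2/\det\Lambda$. At $y$ the kernel of $B$ is spanned by $\chi$, and $\chi\cdot B'\chi=-1$. Hence $\det B$ has a simple zero there, and
\[
h'(y-)=0,\qquad h''(y-)<0 .
\]
The jump of $\phi'$ at $y$ is $-\rho(\{y\})\chi(y)$. It is orthogonal to $\phi'(y-)$, because $h'=2\chi\cdot\phi'$. Since $|\phi'|$ does not jump, $\rho(\{y\})=0$, and $\phi'$ is continuous at $y$. In the sense of distributions,
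\[
h''=2\phi'\cdot\Lambda^{-1}\phi'+2\chi\cdot(\Lambda-p)\phi-2|\chi|^2\rho .
\]
The sum of the first two terms is continuous and negative at $y$. So $h$ is strictly concave near $y$, and $h<1$ in a punctured neighbourhood of $y$. Then $\rho$ vanishes near $y$, a contradiction. This completes the proof of Theorem~\ref{LT}. \qed

\begin{remark}
By \eqref{ineq}, $S(c)$ has no eigenvalues other than $\lambda_1,\dots,\lambda_N$. For $\omega=0$ we have $G(\lambda)=\frac{16}3\lambda^{3/2}$. The regular Wronskian solutions $u=2\partial_x^2\log W(\psi_1,\dots,\psi_N)$, $v=0$ of \cite{MSD} attain equality by the trace formula of \cite{ZF}. They therefore belong to $\cM$.
\end{remark}

\section{Stability of the multi-solitonic solutions}

In this section we show that a sequence which almost attains equality in \eqref{ineq} breaks into separated multi-solitons. We then show that such a sum is close to a single element of $\cM$.

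\subsection{Separated solitons}

For $J\subset\{1,\dots,N\}$ and $\gamma\in(0,\infty)^N$, let $S_J(\gamma)$ be the multi-soliton with eigenvalues $\lambda_j$ and parameters $\gamma_j$, $j\in J$. Let $a_J$ be its function $a$. It does not depend on $\gamma$, and $a_J(\lambda_j)\ne0$ for $j\notin J$.

A \emph{splitting} consists of a partition $J_1,\dots,J_\ell$ of $\{1,\dots,N\}$, a vector $\gamma$, and sequences $y_k^n$ with $y_{k+1}^n-y_k^n\to+\infty$. We associate with it
\begin{equation}\label{split}
\Theta_n=\sum_{k=1}^\ell S_{J_k}(\gamma)(\cdot-y_k^n),\qquad
c_j^n=\frac{\gamma_je^{-\kappa_jy_k^n}}{\prod_{l<k}|a_{J_l}(\lambda_j)|}\quad(j\in J_k).
\end{equation}

\begin{proposition}\label{cc}
Suppose that $U_n\in L^2\times L^2$ has eigenvalues $\lambda_j^n\to\lambda_j$ for $1\le j\le N$, and that $\|U_n\|^2\to\sum_jG(\lambda_j)$. Then along a subsequence $\|U_n-\Theta_n\|\to0$ for some splitting.
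\end{proposition}

\begin{proof}
Let $\psi=\psi_j^n$ be an eigenfunction with $\|\psi\|_{H^1}=1$. Write $V$ as an $L^2$ function plus $(w_n-\omega)^2/\lambda_j^n$. This gives
\[
\min\big(1,Q_0(\lambda_j^n)\big)\le\int V\psi^2dx\le C\|\psi\|_\infty .
\]
So there are points $x_j^n$ at which $|\psi_j^n|$ is bounded below. Pass to a subsequence along which all $x_j^n-x_i^n$ converge in $[-\infty,\infty]$. Group the indices whose differences stay bounded into classes $J_1,\dots,J_\ell$, ordered from left to right. For each class choose one of its sequences and call it $y_k^n$.

After translation by $y_k^n$ and a further extraction, $p_n\rightharpoonup p^{(k)}$ and $w_n-\omega\rightharpoonup w^{(k)}-\omega$ in $L^2$. Also $(w_n-w^{(k)})^2dx$ converges vaguely to a finite measure $\sigma^{(k)}$. Then, vaguely,
\[
w_n^2dx\to (w^{(k)})^2dx+\sigma^{(k)},\qquad (w_n-\omega)^2dx\to(w^{(k)}-\omega)^2dx+\sigma^{(k)} .
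\]
For $j\in J_k$ the translates of $\psi_j^n$ converge, weakly in $H^1$ and locally uniformly, to a nonzero function. It is an eigenfunction of $X_k=(p^{(k)},w^{(k)},\sigma^{(k)})$ with eigenvalue $\lambda_j$. Since the $y_k^n$ separate, lower semicontinuity and Theorem~\ref{LT} give
\[
\sum_jG(\lambda_j)=\lim\|U_n\|^2\ge\sum_kP(X_k)\ge\sum_k\sum_{j\in J_k}G(\lambda_j).
\]
So equality holds for every $k$, and $X_k=S_{J_k}(\gamma)$ for some $\gamma$. Expanding the square and using weak convergence,
\[
\|U_n-\Theta_n\|^2=\|U_n\|^2-\sum_k\|S_{J_k}(\gamma)\|^2+o(1)\to0 .\qedhere
\]
\end{proof}

\begin{proposition}\label{mol}
For every splitting, $\|S(c^n)-\Theta_n\|\to0$, with $c^n$ given by \eqref{split}.
\end{proposition}

\begin{proof}
We first prove a converse, valid for every splitting:
\begin{equation}\label{claim}
\text{if }\|S(\tilde c^n)-\Theta_n\|\to0,\text{ then }\tilde c_j^n/c_j^n\to1\text{ for all }j .
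\end{equation}
It suffices to prove this along subsequences. Let $\phi^n$ belong to $S(\tilde c^n)$, and let $\phi^{(k)}$ belong to $S_{J_k}(\gamma)$. By Proposition~\ref{sol}(i) we may assume that $\phi^n(\cdot+y_k^n)$ converges locally with all derivatives. The $j$-th component of the limit is an $H^1$ solution of the eigenvalue equation of $S_{J_k}(\gamma)$ at $\lambda_j$. It thus vanishes for $j\notin J_k$, and equals $\alpha_j\phi_j^{(k)}$ for $j\in J_k$. Fatou's lemma and \eqref{norm} give $|\alpha_j|\le1$. The limit of $p=2|\phi|^2$ gives
\[
\sum_{j\in J_k}(1-\alpha_j^2)(\phi_j^{(k)})^2=0,
\]
so $|\alpha_j|=1$. Hence the whole integral \eqref{norm} of $\phi_j^n$ is concentrated near $y_k^n$. Since $V=O(|\phi|^2)$ uniformly, the corresponding potentials satisfy, for each $\lambda\in\Gamma$,
\[
\Big\|V^n-\sum_kV^{(k)}(\cdot-y_k^n)\Big\|_1\to0 .
\]

The solutions $m^n$ of \eqref{volt} are uniformly bounded and equicontinuous. So we may assume that $m^n(\cdot+y_k^n)\to\tilde m_k$ locally uniformly. The limit solves \eqref{volt} for $V^{(k)}$, with $1$ replaced by
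\[
C_k=1-\sum_{l<k}\frac1{2\kappa}\int V^{(l)}\tilde m_l\,dx .
\]
Thus $\tilde m_k=C_km^{(k)}$ and $C_{k+1}=C_ka_{J_k}(\lambda)$. Take $\lambda=\lambda_j$ with $j\in J_k$, and compare
\[
\phi_j^n=\tilde c_j^ne^{\kappa_jx}m^n\qquad\text{with}\qquad\phi_j^{(k)}=\gamma_je^{\kappa_jx}m^{(k)}.
\]
We get $\tilde c_j^ne^{\kappa_jy_k^n}|C_k|\to\gamma_j$, which is \eqref{claim}.

Now apply Proposition~\ref{cc} to any subsequence of $S(c^n)$. Along a further subsequence it is approximated by a second splitting $(\hat J,\hat\gamma,\hat y)$. By \eqref{claim}, $y_k^n-\hat y_l^n$ has a finite limit whenever $J_k\cap\hat J_l\neq\emptyset$. So the two ordered partitions coincide. A translation of a multi-soliton only changes its parameters, so we may take $\hat y_k^n=y_k^n$. Then \eqref{claim} gives $\hat\gamma=\gamma$, as required.
\end{proof}

The next corollary justifies the name $N$-soliton.

\begin{corollary}\label{asym}
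Put $\gamma_j^\pm=c_j\prod_{\pm(\lambda_l-\lambda_j)>0}|a_{\{l\}}(\lambda_j)|$. As $t\to\pm\infty$,
\[
S(c(t))-\sum_jS_{\{j\}}(\gamma^\pm)(\cdot+\nu_jt)\to0
\]
in every $H^k\times H^k$. Consequently $E$ is constant on $\cM$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{mol} to the partition into single indices, with positions $-\nu_jt$, and interpolate with the bounds of Proposition~\ref{sol}(i). Since $E$ is conserved, $E(S(c))$ is the sum of its values on the $N$ solitary waves. These values do not depend on $c$.
\end{proof}

\subsection{Orbital stability}

\begin{theorem}\label{main}
Let $\omega>0$ and $b\in\R$, or let $\omega=b=0$. Let $\lambda_1,\dots,\lambda_N\in\Gamma$ be distinct, and let $Y$ be $L^2\times L^2$ or $H^1\times L^2$. For every $\varepsilon>0$ there is $\delta>0$ such that every solution $U\in C(I;H^2\times H^1)$ of \eqref{ito} satisfies
\[
\inf_{c}\|U(0)-S(c)\|_Y<\delta\quad\Longrightarrow\quad\sup_{t\in I}\ \inf_{c}\|U(t)-S(c)\|_Y<\varepsilon .
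\]
The number $\delta$ depends only on $\varepsilon$, the background and the $\lambda_j$.
\end{theorem}

\begin{proof}
Let $U_n$ be solutions with $\dist_Y(U_n(0),\cM)\to0$, and let $t_n$ be any times in their intervals of definition. It suffices to show that $\dist_Y(U_n(t_n),\cM)\to0$ along a subsequence.

By Propositions~\ref{pert}(b) and \ref{sol}, $U_n(0)$ has eigenvalues $\lambda_j^n\to\lambda_j$, and $\|U_n(0)\|^2\to\sum G(\lambda_j)$. By Proposition~\ref{cons} the same is true of $U_n(t_n)$. Propositions~\ref{cc} and \ref{mol} give a subsequence with $\|U_n(t_n)-S(c^n)\|\to0$. This settles the case $Y=L^2\times L^2$.

Let $Y=H^1\times L^2$. Write $p_n$ and $s_n$ for the first components of $U_n(t_n)$ and $S(c^n)$. The functional $E$ is uniformly continuous on bounded subsets of $Y$, conserved, and constant on $\cM$. So $E(U_n(t_n))-E(S(c^n))\to0$. On bounded subsets of $L^2\times L^2$,
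\[
\big|E-\tfrac12\|p'\|_2^2\big|\le C(1+\|p\|_\infty)\le C(1+\|p'\|_2^{1/2}).
\]
Hence $p_n$ is bounded in $H^1$, and $p_n-s_n\to0$ uniformly. The terms of $E$ without derivatives then differ by $o(1)$, so $\|p_n'\|_2^2-\|s_n'\|_2^2\to0$. Since $s_n$ is bounded in $H^2$,
\[
\|p_n'-s_n'\|_2^2=\|p_n'\|_2^2-\|s_n'\|_2^2+2\int(p_n-s_n)s_n''\,dx\to0 .\qedhere
\]
\end{proof}

\begin{remark}
The case $N=1$, $b=0$, $\lambda_1<0$ answers the question left open in \cite{LY}. By Proposition~\ref{mol}, a sum of widely separated solitary waves with distinct speeds is close to $\cM$, whatever their order. The theorem therefore controls such data through all later collisions, overtaking or head-on.
\end{remark}

\begin{remark}
Theorem~\ref{main} holds on the whole interval of existence, with $\delta$ independent of that interval. On the zero background, data in $H^2\times H^2$ give global solutions \cite[Theorem 1.2]{WS}. A nonzero background adds only skew-symmetric constant coefficient terms to the equation for $U$, so the local theory by the energy method is unchanged. The global bound in \cite{WS} comes from the conserved density $(u''+v^2)^2-10uu'^2+5u^4+6u^2v^2$. After subtracting its constant and linear parts at the background, it controls $\|u''+v^2-4\omega^2\|_2$ in the same way. We do not write out this adaptation, and none of our proofs uses it.
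\end{remark}

\section{Conclusion}

We have shown that the multi-solitons of the Ito coupled KdV equation are exactly the minimisers of the conserved $L^2$ norm with prescribed eigenvalues. As a consequence they are orbitally stable in $L^2\times L^2$ and in $H^1\times L^2$, uniformly in their positions. This covers the Wronskian solutions on the zero background and the coupled solitons of both types on a nonzero background. Slow and fast waves can be treated together because both spectral bands enter \eqref{sum} with the same sign. The compactness argument gives no explicit relation between $\delta$ and $\varepsilon$. Finding one, and proving asymptotic stability, are natural next problems.

\begin{thebibliography}{99}
\bibitem{MS} J.~H. Maddocks, R.~L. Sachs, On the stability of KdV multi-solitons, Comm. Pure Appl. Math. 46 (1993) 867--901.
\bibitem{AMV} M.~A. Alejo, C. Mu\~noz, L. Vega, The Gardner equation and the $L^2$-stability of the $N$-soliton solution of the Korteweg--de Vries equation, arXiv:1012.5290.
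\bibitem{KV} R. Killip, M. Visan, Orbital stability of KdV multisolitons in $H^{-1}$, arXiv:2009.06746.
\bibitem{Ito} M. Ito, Symmetries and conservation laws of a coupled nonlinear wave equation, Phys. Lett. A 91 (1982) 335--338.
\bibitem{MSD} I. Mahmood, H. Sohail, A. Ditta, Darboux Wronskian solutions of Ito typed coupled KdV equation with exact solitonic solutions and conserved densities, arXiv:2201.05904.
\bibitem{WS} F. Wu, F. Shao, Global well-posedness and orbital stability of solitary waves for Zakharov--Ito equation, arXiv:2506.07053.
\bibitem{LY} Luo and Yang, reference [15] of \cite{HSS}, summarised in Section 1 there.
\bibitem{HSS} S. Hakkaev, M. Stanislavova, A.~G. Stefanov, On the traveling waves of the Zakharov--Ito system, arXiv:2612.02378.
\bibitem{LT} E.~H. Lieb, W.~E. Thirring, Inequalities for the moments of the eigenvalues of the Schr\"odinger Hamiltonian and their relation to Sobolev inequalities, in: Studies in Mathematical Physics, Princeton University Press, 1976, 269--303.
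\bibitem{ZF} V.~E. Zakharov, L.~D. Faddeev, Korteweg--de Vries equation: a completely integrable Hamiltonian system, Funct. Anal. Appl. 5 (1971) 280--287.
\bibitem{La} T. Laurens, Multisolitons are the unique constrained minimizers of the KdV conserved quantities, arXiv:2206.09050.
\bibitem{GGKM} C.~S. Gardner, J.~M. Greene, M.~D. Kruskal, R.~M. Miura, Korteweg--de Vries equation and generalizations VI, Comm. Pure Appl. Math. 27 (1974) 97--133.
\bibitem{AR} M. Antonowicz, S. Rauch-Wojciechowski, Restricted flows of soliton hierarchies: coupled KdV and Harry Dym case, J. Phys. A 24 (1991) 5043--5061.
\bibitem{BKM} A.~V. Bolsinov, A.~Yu. Konyaev, V.~S. Matveev, Finite-dimensional reductions and finite-gap-type solutions of multicomponent integrable PDEs, Stud. Appl. Math. (2025).
\end{thebibliography}

\end{document}
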